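\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,microtype}
\newcommand{\dd}{{\bf d}}
\newcommand{\opt}{{\bf opt}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{The Approximability of Planar Diameter Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In {\sc Planar Diameter Completion} we add edges to a planar graph, keeping it planar, so as to minimize its diameter. In {\sc Plane Diameter Completion} a given embedding must also be preserved. We prove an asymptotic min-max theorem: if $R$ is the largest number of faces needed to travel between two vertices of a plane graph, then the optimum lies between $R$ and $R+O(\sqrt R\log^6R)$, whatever the size of the graph. For both problems we obtain a deterministic polynomial-time algorithm with additive error $O(\sqrt{\opt}\log^6\opt)$. The exponent is optimal: for every $\varepsilon>0$, additive error $\opt^{1/2-\varepsilon}$ is {\sf NP}-hard to achieve, even on 3-connected graphs of face-degree at most 4. As a consequence of our algorithm, {\sc Planar Diameter Completion} has a polynomial-time approximation scheme.
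\end{abstract}

\section{Introduction}

In 1993, Dejter and Fellows~\cite{DF} asked how far the diameter of a planar graph can be reduced by adding edges without losing planarity. This is a planar counterpart of a question of Chung~\cite{Chung}, with planarity taking the place of a budget. For fixed $d$, the graphs that can be brought to diameter at most $d$ form a minor-closed class. Hence the problem can be decided in $f(d)\cdot n^{O(1)}$ steps by non-constructive methods (see~\cite{DF,FL,Oli}).

Later work concentrated on explicit exact algorithms. The outerplanar analogue is solvable in polynomial time~\cite{Cohen}. Golovach, Requil\'e, and Thilikos~\cite{GRT} fixed the embedding and limited the number of new edges, in total or per face. They showed that these variants are {\sf NP}-complete and gave algorithms parameterized by $d$ and the budget. Without a budget, Lokshtanov, de Oliveira Oliveira, and Saurabh~\cite{LOS} solved the embedded problem in $2^{d^{O(d)}}n^{O(d)}$ steps, and de Oliveira Oliveira~\cite{Oli} gave an {\sf XP}-algorithm for the non-embedded problem on connected graphs of bounded degree. These algorithms are polynomial only for small $d$, and they do not explain what determines the optimum. The {\sf NP}-hardness of both unbudgeted problems is listed as open in~\cite{Oli}, and we know of no earlier work on approximating them.

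\head{Our results.}
A {\em completion} of a plane graph $G$ is a simple plane graph obtained by drawing new edges inside the faces of $G$. We study the following two problems.

\begin{center}
\fbox{\small\begin{minipage}{11.5cm}
{\sc Plane Diameter Completion}\\
{\sl Input}: a plane graph $G$.\\
{\sl Output}: a completion of $G$ of minimum diameter, $\opt(G)$.
\end{minipage}}

\medskip
\fbox{\small\begin{minipage}{11.5cm}
{\sc Planar Diameter Completion}\\
{\sl Input}: a planar graph $G$.\\
{\sl Output}: a planar supergraph of $G$ on $V(G)$ of minimum diameter, $\opt^*(G)$.
\end{minipage}}
\end{center}

By Whitney's theorem, $\opt=\opt^*$ on 3-connected graphs. Thus the following lower bound applies to both problems.

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$ it is {\sf NP}-hard, given an integer $d$ and a 3-connected plane graph $G$ of face-degree at most $4$, to distinguish between $\opt(G)\le d$ and $\opt(G)>d+d^{1/2-\varepsilon}$.
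\end{theorem}

Let $\rho_G(x,y)$ be the least $k$ for which there are vertices $x=v_0,\dots,v_k=y$, any two consecutive ones lying on a common face. The {\em radial diameter} $\rho(G)$ is the maximum of $\rho_G$. Clearly $\opt(G)\ge\rho(G)$, and drawing a star in each face gives $\opt(G)\le2\rho(G)$. The lower bound pretends that all chords of a face can be used at once, although most of them exclude each other. Our main result is that it is nevertheless asymptotically exact.

\begin{theorem}\label{thm:minmax}
Every plane graph $G$ of radial diameter $R$ satisfies
\[R\ \le\ \opt(G)\ \le\ R+O(\sqrt R\log^6R),\]
and a completion meeting the upper bound can be constructed in polynomial time. There are plane graphs with arbitrarily large $R$ and $\opt(G)\ge R+\Omega(\sqrt R)$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Both problems have explicit deterministic polynomial-time algorithms that, on instances with optimum $d$, return a solution of diameter at most $d+O(\sqrt d\log^6d)$.
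\end{theorem}

The error does not depend on the number of vertices. So the returned solution is within a factor $1+\varepsilon$ of the optimum unless its diameter is bounded in terms of $\varepsilon$, and in that case the exact algorithms above apply.

\begin{corollary}\label{cor}
For every $\varepsilon>0$, $\opt^*(G)$ can be approximated within a factor $1+\varepsilon$ in $f(\varepsilon)\cdot n^{O(1)}$ steps, for some function $f$. On connected plane graphs, $\opt(G)$ has a polynomial-time approximation scheme.
\end{corollary}

We now outline the proof of Theorem~\ref{thm:minmax}. Section~\ref{sec:red} reduces it to finding a spanning tree of a planar graph of diameter $D$ such that tripling the length of all other edges hardly increases the diameter. A recursion on shortest-path separators, in the style of~\cite{LT,Thorup}, can do this with a loss of roughly $\sqrt D$ per level. However, it has $\log n$ levels, and $\log n$ may exceed $D$. Most of the work goes into stopping after $O(\log D)$ levels. In Section~\ref{sec:str} we show that $D^{O(1)}$ hubs suffice to join all pairs by walks of length at most $D$. We then delete $D^{O(1)}$ vertices so that, in each remaining component, the distances to all hubs are governed by just two of them. Section~\ref{sec:tree} solves the problem for two targets directly and assembles the tree. The lower bounds are proved in Section~\ref{sec:hard}, using the webs and masts of~\cite{GRT}.

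The function $\rho_G$ is the metric of a map graph. Metrics of map graphs, and more generally of string graphs, were approximated by planar metrics in~\cite{Davies,CCTZ}. The planar graphs constructed there are not required to be completions.

\section{Definitions and preliminaries}

We write $\log x$ for $\log_2\max\{x,2\}$, and often identify a subgraph with its vertex set. Throughout, $Q$ is a connected simple plane graph of diameter at most $D$, where $D\ge4$, and $\dd$ is its distance function.

\head{Geodesics.}
A {\em geodesic} is a shortest path, and $[x,y]$ is the set of vertices lying on $(x,y)$-geodesics. We define
\[\langle xs,yt\rangle=\dd(x,t)+\dd(y,s)-\dd(x,s)-\dd(y,t).\]
Exchanging two geodesics at a common vertex shows that
\begin{equation}\label{eq:monge}
\langle xs,yt\rangle>0\quad\Longrightarrow\quad[x,s]\cap[y,t]=\emptyset .
\end{equation}

\head{Cost and excess.}
Given an edge set $F$, an edge has {\em cost} 1 if it belongs to $F$ and cost 3 otherwise. Let $c_F(x,y)$ be the minimum cost of an $(x,y)$-walk. The {\em $t$-excess} of a walk from $x$ to $y$ is its cost minus $\dd(x,t)-\dd(y,t)$. Each step has $t$-excess between 0 and 4, and excess is additive. In particular, passing to a subwalk never increases it.

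\head{Separators.}
We fix a breadth-first spanning tree of $Q$. Its paths starting at the root are the {\em root paths}; they are geodesics.

\begin{proposition}[\cite{RS3,Epp}]\label{prop:td}
One can construct in polynomial time a tree decomposition of $Q$ in which every bag is the union of at most three root paths.
\end{proposition}

Thus bags are connected and have at most $3D+1$ vertices. We use two standard properties of tree decompositions.
\begin{itemize}
\item[(a)] Every vertex set $U$ is {\em halved} by some bag $\Sigma$: each component of $Q\setminus\Sigma$ contains at most $|U|/2$ vertices of $U$.
\item[(b)] If a family of connected sets has no $m+1$ pairwise disjoint members, then some $m$ bags meet all its members. They are found by repeatedly choosing a lowest node whose subtree contains a member not yet met. This takes polynomial time if we can test in polynomial time whether a vertex set contains a member.
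\end{itemize}

The {\em profile} of a vertex $x$ on a set $\Sigma$ is the restriction of $\dd(x,\cdot)$ to $\Sigma$.

\begin{proposition}[{\cite[Theorem 2]{JR}}]\label{prop:prof}
The vertices of $Q$ have $O(D^4|\Sigma|)$ distinct profiles on any non-empty set $\Sigma$.
\end{proposition}

\section{The reduction}\label{sec:red}

\subsection{From spanning trees to completions}

Sections~\ref{sec:str} and~\ref{sec:tree} prove the following statement.

\begin{theorem}\label{thm:tree}
One can construct in polynomial time a spanning tree $F$ of $Q$ such that $c_F(x,y)\le D+O(\sqrt D\log^6D)$ for all $x,y\in V(Q)$.
\end{theorem}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:minmax}]
Let $Q$ be the incidence graph of the vertices and faces of $G$. It is planar and connected, even if $G$ is disconnected, and has diameter at most $2R+2$. Root the tree $F$ of Theorem~\ref{thm:tree} at a vertex of $G$. The parent $p(f)$ of a face $f$ is a vertex on its boundary. Inside each face $f$, draw a star from $p(f)$ to all other vertices of $f$, omitting edges that are already present. Let $H$ be the resulting completion.

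Consider a path $vfv'$ of $Q$, where $f$ is a face. If it costs 2, then $p(f)\in\{v,v'\}$, so $v$ and $v'$ are adjacent in $H$. Otherwise it costs at least 4, and $v,v'$ are at distance at most 2 in $H$. Hence distances in $H$ are at most $c_F/2$.
\end{proof}

\subsection{Choosing an embedding}

Let $\rho^*(G)$ be the minimum radial diameter of an embedding of the planar graph $G$. Every embedding of a supergraph on $V(G)$ is a completion of an embedding of $G$, so $\rho^*(G)\le\opt^*(G)$. Theorem~\ref{thm:approx} therefore follows from Theorem~\ref{thm:minmax} and the next lemma.

\begin{lemma}
An embedding of $G$ of radial diameter at most $\rho^*(G)+O(1)$ can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Note that $\rho_G(x,y)+1$ is the least number of vertices on a curve from $x$ to $y$ that meets the drawing only in vertices. We use three observations.
\begin{itemize}
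\item[(R1)] If a plane graph $G$ contains a subdivision of $J$, then $\rho_J\le\rho_G$ on $V(J)$, for the induced embedding. Indeed, deletions only make more curves available, and a subdividing vertex can be replaced by an end of its edge.
\item[(R2)] If $G=G_1\cup G_2$ is a connected plane graph, $x\in G_1$, and $y\in G_2$, then $\rho_G(x,z)+\rho_G(z,y)\le\rho_G(x,y)+1$ for some vertex $z\in G_1\cap G_2$. Indeed, face boundaries are connected, so a face meeting both $G_1$ and $G_2$ meets $G_1\cap G_2$.
\item[(R3)] Two plane graphs can be glued at a vertex or along an edge without increasing $\rho$ in either of them, by merging one face of each.
\end{itemize}

The {\em eccentricity} of a vertex $v$ is $\max_x\rho(v,x)$. Bienstock and Monma~\cite{BM} compute an embedding of minimum outerplanarity in polynomial time. A vertex on the outer face of a $k$-outerplanar embedding has eccentricity at most $k$. Conversely, placing a vertex of eccentricity $k$ on the outer face gives a $(k+1)$-outerplanar embedding. So we can find an embedding and a {\em centre} whose eccentricity is within 1 of the minimum over all embeddings and all vertices.

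For a connected graph $J$, we can also minimize the eccentricity of a prescribed vertex $u$ to within 2. Glue two copies of $J$ at $u$, compute an embedding and a centre, and discard a copy containing the centre. The bound follows from (R1)--(R3).

\head{Connected graphs.}
Decompose $G$ into blocks and triconnected components~\cite{HT}. This gives a tree decomposition with adhesion sets of size 1 or 2, whose torsos are 3-connected, are cycles, or have at most two vertices. The two vertices of an adhesion set are joined by a path on each side of the corresponding separation, so $G$ contains a subdivision of every torso.

Fix an optimal embedding, and put $\rho=\rho_G$ and $R=\rho^*(G)$. Let $e$ be a tree edge with adhesion set $N_e$. By (R2), at most one side of $e$ has a vertex $x$ with $\rho(x,N_e)>(R+1)/2$. Orient $e$ towards that side, or arbitrarily if there is none. Take a sink, with torso $K$. For each edge $e$ at the sink, let $J_e$ be the far side of $e$ with $N_e$ made a clique, and choose $u_e\in N_e$. Then
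\[\delta_e:=\max_{x\in J_e}\rho(x,N_e)\le(R+1)/2 .\]
By (R1), $J_e$ has an embedding in which $u_e$ has eccentricity at most $\delta_e+1$, so we can compute one with eccentricity at most $\delta_e+3$. For $e\ne f$, two applications of (R2), followed by (R1), give
\[\delta_e+\rho_K(u_e,u_f)+\delta_f\le R+4 .\]
The same holds when a vertex of $K$ is viewed as a trivial $J_f$ with $\delta_f=0$. Glue the computed embeddings to the unique embedding of $K$ and delete the auxiliary edges. By (R3) and (R1), the radial diameter is at most $R+10$. The algorithm tries every node as the sink.

\head{Disconnected graphs.}
Let the components $G_0,G_1,\dots$ have computed centres $v_0,v_1,\dots$ of eccentricities $r_0\ge r_1\ge\cdots$. Restrict an optimal embedding to $G_0\cup G_1$. Exactly one face meets both components; choose $v\in G_0$ and $v'\in G_1$ on it. Their eccentricities $e_0,e_1$ in their own components satisfy $e_0+e_1\le R+1$. Hence $e_0+r_1\le R+2$ and $2r_1\le R+3$. Joining $v$ to every $v_i$, $i\ge1$, thus gives a connected graph with $\rho^*\le R+5$. We try every $v$ and apply the connected case.
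\end{proof}

\section{Structures for routing}\label{sec:str}

Both results of this section use the following observation.

\begin{lemma}\label{lem:k33}
Let $W_1,\dots,W_m$ be disjoint connected sets and $t_1,t_2,t_3$ vertices of $Q$. Let $P^i_k$ be a geodesic from a vertex of $W_k$ to $t_i$. If $P_k^i\cap P_l^j\subseteq W_k\cap W_l$ for all $k,l$ and all $i\ne j$, then $m=O(D)$.
\end{lemma}

\begin{proof}
The three paths of an index meet at most $3D+3$ of the sets. So if $m>2(6D+7)$, there are three indices such that the paths of each avoid the sets of the other two. These three sets contain no $t_i$. For each $i$, take the union, over the three indices $k$, of the part of $P^i_k$ after its last vertex in $W_k$. The three unions are connected and disjoint, and together with the three sets they form a $K_{3,3}$ minor.
\end{proof}

\subsection{Hubs}

The next proof uses repeated pigeonholing on profiles, as in Soko{\l}owski's work on semi-ladders~\cite{Sok}. Semi-ladders and comatchings in planar graphs can be exponentially large~\cite{Sok,Kluk}. In our setting the pairs lie in disjoint connected sets, which allows a polynomial bound.

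\begin{lemma}\label{lem:hubs}
One can find in polynomial time a set $S$ of $D^{O(1)}$ vertices such that, for all $u,v\in V(Q)$, some $s\in S$ satisfies $\dd(u,s)+\dd(s,v)\le D$.
\end{lemma}

\begin{proof}
Call a walk {\em short} if its length is at most $D$. The {\em ellipse} $I(u,v)$ is the set of vertices on short $(u,v)$-walks. If it contains $z$, it contains $[u,z]$ and $[v,z]$. So it is connected, and a geodesic starting at $u$ or $v$ never returns to it after leaving. By (b), it suffices to bound by $D^{O(1)}$ the size of a family of disjoint ellipses $I_k=I(u_k,v_k)$.

A family of $m$ disjoint ellipses can be {\em split} as follows. Take a bag $\Sigma$ that halves the set of the $u_k$'s, and discard the at most $3D+1$ ellipses meeting it. Divide the components of $Q\setminus\Sigma$ into two groups, each with at least $m/4-O(D)$ ellipses. In each group, keep a largest subfamily in which the profiles of $u_k$ and $v_k$ on $\Sigma$ do not depend on $k$. By Proposition~\ref{prop:prof}, this loses a factor $D^{O(1)}$. We will split twice, and reach a contradiction if the last two subfamilies have more than $cD^3$ members each, for a suitable constant $c$.

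\head{The first split.}
Let $\Sigma_0$ be its bag. Each of the two subfamilies defines a function $\theta(z)=\dd(u_k,z)-\dd(v_k,z)$ on $\Sigma_0$. We claim that these are not both constant. Take indices $i,j$ from different subfamilies and $z\in\Sigma_0\cap[u_i,u_j]$. Then $\dd(u_i,z)+\dd(u_j,z)\le D$, and $z\notin I_i\cup I_j$ forces $\dd(v_i,z)+\dd(v_j,z)>D$. So the sum of the two functions is negative at $z$. Symmetrically, it is positive at a vertex of $\Sigma_0\cap[v_i,v_j]$.

Keep only a subfamily whose $\theta$ is not constant. Let $a\in\Sigma_0$ minimize $\theta$ and, subject to this, $\dd(u_k,a)$. Let $b\in\Sigma_0$ maximize $\theta$ and, subject to this, minimize $\dd(v_k,b)$. The following hold for all remaining $k,l$.
\begin{itemize}
\item[(H1)] $[u_k,a]\cap\Sigma_0=\{a\}$, $[v_k,b]\cap\Sigma_0=\{b\}$, and $[u_k,a]\cap[v_l,b]=\emptyset$.
\item[(H2)] A short $(u_k,v_l)$-walk avoids $\Sigma_0$, meets $[v_k,b]$ only inside $I_k$, and meets $[u_l,a]$ only inside $I_l$.
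\item[(H3)] A short $(u_k,v_l)$-walk meets a short $(u_l,v_k)$-walk only inside $I_k\cup I_l$.
\end{itemize}
For (H1), the triangle inequality gives $\theta(z)\le\theta(a)$ for $z\in[u_k,a]\cap\Sigma_0$, so $z=a$. The case of $b$ is symmetric, and the last part follows from \eqref{eq:monge} because $\langle u_ka,v_lb\rangle=\theta(b)-\theta(a)$. For (H2), a vertex $z$ of $\Sigma_0\cup[v_k,b]$ has $\dd(z,v_k)\le\dd(z,v_l)$, so it belongs to $I_k$ if it lies on the walk. Recall that $I_k$ avoids $\Sigma_0$. The case of $[u_l,a]$ is symmetric. For (H3), add the lengths of the two walks.

\head{The second split.}
Split again, by a bag $\Sigma_1$, into index sets $A$ and $B$. As $\Sigma_1$ separates them and the profiles are fixed, there are $s,s'\in\Sigma_1$ with
\[s\in[u_i,v_j]\quad\text{and}\quad s'\in[v_i,u_j]\qquad\text{for all }i\in A,\ j\in B.\]

\noindent{\em Claim. For all but $O(D^3)$ indices $k\in A$, the set $[u_k,a]\cap[u_k,s]$ has a vertex outside $I_k$.}

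\smallskip
Let $k,l$ range over the indices of $A$ for which this fails. Extend $\theta$ to $s$ by the same formula, using $A$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $x,x'$ have the same profile on $\{p,q\}$ and $z\in[x,p]\cap[x',q]$, then also $z\in[x,q]\cap[x',p]$.
\end{itemize}
Indeed, the two assumptions on $z$ give $\dd(x,z)\le\dd(x',z)$ and $\dd(x',z)\le\dd(x,z)$. By $(*)$ and the failure of $k$ and $l$,
\begin{equation}\label{eq:fail}
[u_k,a]\cap[u_l,s]\subseteq I_k\cap I_l .
\end{equation}
If $\theta(s)<\theta(b)$, then $[u_k,s]\cap[v_l,b]=\emptyset$ by \eqref{eq:monge}. Lemma~\ref{lem:k33}, applied to the sets $I_k$ and geodesics $u_k\to a$, $u_k\to s$, $v_k\to b$, then proves the claim. So assume that $\theta(s)\ge\theta(b)>\theta(a)$. Then $[u_k,a]\cap[v_l,s]=\emptyset$ by \eqref{eq:monge}.

Put $Y_k=[v_k,b]\cap[v_k,s]$. We show that each vertex $t$ lies in $O(D)$ of these sets. Consider the indices with $t\in Y_k\setminus I_k$; the condition $t\notin I_k$ omits at most one. Suppose that $z\in[u_k,s]\cap[v_l,t]$ for such indices $k,l$. Then $t\in[z,s]\subseteq[u_k,s]$, so $t$ lies on a short $(u_k,v_j)$-walk with $j\in B$. As $t\in[v_k,b]\setminus I_k$, this contradicts (H2). Hence, by \eqref{eq:fail} and (H1), Lemma~\ref{lem:k33} applies to the sets $I_k$ and geodesics $u_k\to a$, $u_k\to s$, $v_k\to t$.

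Now let $y_k$ be a vertex of $Y_k$ farthest from $v_k$. Let $W_k$ be the union of a $(u_k,v_k)$-geodesic, which lies in $I_k$, and a $(v_k,y_k)$-geodesic, which lies in $Y_k$. Each $W_k$ has $O(D)$ vertices and each vertex is in $O(D)$ of these sets. So an $\Omega(D^{-2})$ fraction of them are pairwise disjoint. A vertex of $[y_k,b]\cap[y_l,s]$ lies in $Y_k\cap Y_l$ by $(*)$, and hence equals both $y_k$ and $y_l$ by their choice. Lemma~\ref{lem:k33}, applied to the disjoint $W_k$'s and geodesics $u_k\to a$, $y_k\to b$, $y_k\to s$, proves the claim.

\head{The contradiction.}
By symmetry, the claim also holds for $[v_k,b]\cap[v_k,s']$ with $k\in A$, and for $[v_k,b]\cap[v_k,s]$ and $[u_k,a]\cap[u_k,s']$ with $k\in B$. So each non-exceptional index $k$ has two {\em exits} outside $I_k$. Fix for it four geodesics through the respective exits: $T_k$ from $u_k$ to $a$, $T'_k$ from $v_k$ to $b$, and the two going to $s$ and $s'$. They meet $O(D)$ ellipses. We can therefore choose non-exceptional $i\in A$ and $j\in B$ such that the four geodesics of each avoid the ellipse of the other.

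Consider the short $(u_i,v_j)$-walk formed by the two geodesics going to $s$. Its part between the two exits avoids $I_i\cup I_j$. This part contains a path $L$ from a vertex $p\in T_i$ to a vertex $q\in T'_j$, with no inner vertex on $T_i\cup T_j'$. Using $s'$, we similarly get a path $L'$ from $p'\in T'_i$ to $q'\in T_j$ that avoids $I_i\cup I_j$ and has no inner vertex on $T_i'\cup T_j$. By (H2) and (H3), $L$, $L'$, and $\Sigma_0$ are pairwise disjoint, $L$ avoids $[v_i,b]\cup[u_j,a]$, and $L'$ avoids $[u_i,a]\cup[v_j,b]$.

The subpath $T_i[u_i,p]$ avoids $T_j$, as otherwise $p\in[u_j,a]$. The analogous statements hold for $q,p',q'$. Thus the following six sets are disjoint and connected:
\[\begin{array}{ll}
X_1=(T_i[p,a]-p)\cup(T_j[q',a]-q'), & X_4=(T'_i[p',b]-p')\cup(T'_j[q,b]-q),\\
X_2=I_i\cup T_i[u_i,p], & X_5=I_j\cup T'_j[v_j,q],\\
X_3=T'_i[v_i,p']\setminus I_i, & X_6=T_j[u_j,q']\setminus I_j.
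\end{array}\]
Cyclically consecutive sets are adjacent. An $(a,b)$-path in $\Sigma_0$ joins $X_1$ to $X_4$, $L$ joins $X_2$ to $X_5$, and $L'$ joins $X_3$ to $X_6$. These three paths are disjoint and their interiors avoid the six sets. This is a $K_{3,3}$ minor.
\end{proof}

\subsection{Cells with two targets}

In the language of tropical algebra, the next lemma says that certain distance matrices have Barvinok rank at most two. This property is known to be determined by $3\times3$ submatrices (see~\cite{DSS}); we prove the form that we need.

\begin{lemma}\label{lem:cells}
Given a non-empty $S\subseteq V(Q)$, one can find in polynomial time a set $X\supseteq S$ of size $(D|S|)^{O(1)}$ with the following property. For every connected set $C$ disjoint from $X$, there are $a,b\in S$ and integers $\alpha_s,\beta_s$, computable in polynomial time, such that
\[\dd(z,s)=\min\{\dd(z,a)+\alpha_s,\ \dd(z,b)+\beta_s\}\qquad\text{for all }z\in C,\ s\in S.\]
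\end{lemma}

\begin{proof}
A connected set is {\em bad} if it has vertices $x_1,x_2,x_3$ for which there are $s_1,s_2,s_3\in S$ with $\langle x_is_i,x_js_j\rangle>0$ for all $i\ne j$. Its type consists of $s_1,s_2,s_3$ and the nine distances $\dd(x_i,s_j)$. By \eqref{eq:monge} and Lemma~\ref{lem:k33}, any family of disjoint bad sets has $O(D)$ members of each type. By (b), we find a set $X\supseteq S$ of the required size that meets all bad sets.

Given $C$, choose $x,y\in C$ and $a,b\in S$ maximizing $\mu=\langle xa,yb\rangle$. Put $\alpha_s=\dd(x,s)-\dd(x,a)$ and $\beta_s=\dd(y,s)-\dd(y,b)$. The required equality reads
\[\min\{\langle xa,zs\rangle,\langle yb,zs\rangle\}=0 .\]
Exchanging the two targets in a bracket changes its sign. So if $\mu=0$, all brackets vanish. Let $\mu>0$. As $C$ is not bad, the two brackets above are not both positive. Suppose that one is negative, say $\gamma=\langle xs,za\rangle>0$. Expanding the definitions gives
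\[\langle xs,yb\rangle=\mu-\langle za,ys\rangle+\gamma,\qquad
\langle za,yb\rangle=\mu-\langle xs,zb\rangle+\gamma .\]
Both are positive by the maximality of $\mu$. So the pairs $(x,s),(z,a),(y,b)$ make $C$ bad, a contradiction.
\end{proof}

\section{Construction of the spanning tree}\label{sec:tree}

\subsection{Two targets}

For one target, a breadth-first tree is optimal. For two targets, the two trees may cross like the rows and columns of a grid. We keep only well-separated crossing paths and let the other routes jump onto them. Jumps are directed as in union by size, so that each route makes few of them.

\begin{lemma}\label{lem:two}
Given $a,b\in V(Q)$, one can find in polynomial time a forest $F$ such that $c_F(x,t)\le\dd(x,t)+O(\sqrt D\log^2D)$ for all $x\in V(Q)$ and $t\in\{a,b\}$.
\end{lemma}

\begin{proof}
Let $g=\lceil\sqrt D\rceil\ge2$. Attach a path of length $g$ to each of $a$ and $b$, let $a,b$ now denote the free ends, and increase $D$ by $2g$. It suffices to prove the bound for the original vertices $x$.

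Break ties between geodesics by giving the $i$-th edge length $1+2^{-i}$; these lengths are used for nothing else. Any two of the chosen geodesics intersect in a subpath, if at all. Those ending at $t\in\{a,b\}$ are the {\em $t$-tracks}, and they form a tree $T_t$.

\head{Bands.}
Let $\varphi(x)=\dd(x,a)-\dd(x,b)$. It changes by at most 2 along an edge, does not increase along $a$-tracks, and does not decrease along $b$-tracks. The {\em widths} are $g,2g,4g,\dots$, up to the first one exceeding $D$. For a width $w$ and a multiple $\tau$ of $w$, the set
\[B=\{x\mid\tau\le\varphi(x)<\tau+w\}\]
is a {\em band}. It is {\em narrow} if $w=g$. Its {\em $a$-side} is $\{\varphi<\tau\}$ and its {\em $b$-side} is $\{\varphi\ge\tau+w\}$. A $t$-track cannot leave the $t$-side, so each side is connected or empty.

A {\em $t$-entry} of $B$ is a vertex of $B$ with a neighbour on the side opposite to the $t$-side. Let $U_t(B)$ be the set of vertices of $B$ on $t$-tracks starting at $t$-entries, and let $Z(B)=U_a(B)\cap U_b(B)$.

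\smallskip\noindent{\em Claim 1. Every ball of radius $4D$ in $Q[B]$ contains $O(D^3)$ vertices of $Z(B)$.}

\smallskip
For each such vertex $z$, let $W_z$ be the union of two subpaths of tracks, leading to $z$ from an $a$-entry and from a $b$-entry. It is a connected subset of $B$, has $O(D)$ vertices, and is adjacent to both sides. Take a maximal disjoint subfamily, with $m$ members. Contracting the members and the two sides gives a plane $K_{2,m}$, which orders the members cyclically. A path in $Q[B]$ can pass directly from one member to another only if they are consecutive. Any two members are joined by such a path of length at most $8D$, so $m=O(D)$. Every $W_z$ contains one of the $O(D^2)$ vertices of the members, and $z$ lies on one of the two tracks starting at that vertex. The claim follows.

\head{Selecting pieces.}
Fix $B$ and $t$. A {\em $t$-piece} of $B$ is a subpath of a $t$-track that has $g$ edges, lies in $U_t(B)$, and starts at a vertex whose distance from $t$ is divisible by $g$. This distance is its {\em level}. A piece is {\em critical} if it meets $Z(B)$.

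We will {\em select} some critical pieces, and give every piece $P$ a substitute $\sigma(P)$ of the same level. The {\em successor} of $P$ is the piece that starts at the end of $\sigma(P)$, if there is one. The {\em weight} $\omega(P)$ is the number of selected pieces of higher levels from which $P$ is reached by taking successors.

Process the levels in decreasing order, so that the weights on the current level are known. Put $\sigma(P)=P$ for the non-critical pieces. Scan the critical pieces $P$ by non-increasing weight. If an already selected piece of this level starts within distance $3g$, in $Q[B]$, of the start of $P$, make it $\sigma(P)$. Otherwise select $P$ and put $\sigma(P)=P$. Call $P$ {\em active} if $\sigma(P)=P$. Selected pieces of one level start more than $3g$ apart. Hence
\begin{equation}\label{eq:sparse}
\text{a path of length at most $g$ in $Q[B]$ meets $O(1)$ selected pieces of $B$.}
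\end{equation}

Each piece counted by $\omega(P)$ has a vertex of $Z(B)$ within distance $4D$, in $Q[B]$, of the start of $P$. By Claim~1 and \eqref{eq:sparse}, $\omega(P)=O(D^3)$. Taking a successor never decreases the weight. If $P$ is not active, its successor has weight at least $\omega(P)+\omega(\sigma(P))+1\ge2\omega(P)+1$. So a sequence of successors contains $O(\log D)$ pieces that are not active.

\smallskip\noindent{\em Claim 2. If a vertex lies on an active $a$-piece and on an active $b$-piece, of any two bands, then one of these pieces is selected.}

\smallskip
The two bands share the vertex, so they are nested. By symmetry, let the $b$-piece belong to the smaller band $B$. The vertex lies on an $a$-track that starts at an $a$-entry of the larger band. The first vertex of this track in $B$ is an $a$-entry of $B$. So the vertex is in $Z(B)$, and the $b$-piece is critical. Being active, it is selected.

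\head{Routes.}
From a $t$-entry we {\em cross} $B$ as follows. At the start of a $t$-piece $P$, move to the start of $\sigma(P)$ in at most $3g$ steps and traverse $\sigma(P)$. At any other vertex, take one step along its $t$-track. Stop on reaching $t$ or the $t$-side. A crossing consists of $O(g\log D)$ {\em loose} edges and $O(\log D)$ {\em runs}, where a run is a subpath of a $t$-track made of active pieces.

From each $b$-entry of a narrow band with lower end $\tau$ we define a {\em $b$-route}. Cross the widest band with lower end $\tau$. Unless $b$ has been reached, we are at a $b$-entry of another narrow band, and we repeat. The widths at least double until the largest one is reached, and that one is used at most twice. So there are $O(\log D)$ crossings. The {\em $a$-routes} are defined symmetrically. Thus a route has $O(g\log^2D)$ loose edges and $O(\log^2D)$ runs. Substitution preserves levels, so the runs have total length at most $D$.

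\head{The forest.}
Let $M$ be the set of vertices on routes. Give colour $a$ to those on selected $a$-pieces, and colour $b$ to the others on selected $b$-pieces. Give colour $t$ to any remaining vertex of $M$ on an active $t$-piece; this is unambiguous by Claim~2. Let $F$ consist of
\begin{itemize}
\item the edges of $T_t$ with both ends of colour $t$, for $t\in\{a,b\}$, and
\item the first edge of the $a$-track of each vertex outside $M\cup\{a\}$.
\end{itemize}
The first item gives two vertex-disjoint forests inside $M$, and the second creates no cycle.

Let $e$ be an edge of a run of a $t$-route, and suppose that its ends lie on exactly the same selected pieces. If they lie on none, both have colour $t$, so $e\in F$. Otherwise both have the same colour $t'$ and lie on a common selected $t'$-piece. This piece is a geodesic, so it contains $e$, and again $e\in F$. Therefore a run has at most two edges outside $F$ for each selected piece that it meets.

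Since $\varphi$ is monotone along it, a run of length $\ell$ can be covered, for each width, by $O(1+\ell/g)$ paths of length at most $g$, each inside one band. By \eqref{eq:sparse}, the run meets $O((1+\ell/g)\log D)$ selected pieces. So every $t$-route has $t$-excess at most
\[\eta=O\big(g\log^2D+\log^3D+(D/g)\log D\big)=O(\sqrt D\log^2D).\]

Finally, let $x$ be an original vertex and $B$ its narrow band. Because of the attached paths, $a,b\notin B$. For a walk with both ends in $B$, the $a$-excess and the $b$-excess differ by less than $g$. Follow the $a$-track from $x$ to its first vertex $y$ in $M$; this has $a$-excess 0. The last vertex of the track in $B$ is a $b$-entry, so $y\in B$. Say that $y$ lies on a $t$-route. Following this route, we reach $t$ with total $t$-excess at most $g+\eta$. To reach the other target $t'$, follow the same route until it is about to enter the $t$-side of $B$. We are then at a $t'$-entry of $B$, and take its $t'$-route. The total $t'$-excess is at most $2g+2\eta$.
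\end{proof}

\subsection{Routing between the vertices of a separator}

To {\em insert} a geodesic $P$ into an edge set $F$ is to delete from $F$ all edges incident with $V(P)$ and then add $E(P)$. Insertion maps forests to forests, and makes $c_F=\dd$ on $V(P)$. Moreover,
\begin{equation}\label{eq:ins}
\text{an insertion increases each value $c_F(x,y)$ by at most 4.}
\end{equation}
Indeed, reroute a cheapest path along $P$ between its first and last vertices on $P$. Only the two adjoining edges can become more expensive.

So we need few geodesics that approximately realize many distances. The next lemma uses portals and uncrossing on a face, in the spirit of~\cite{Klein,CKT}.

\begin{lemma}\label{lem:face}
Let $J$ be a connected plane graph with a face bounded by a cycle $O$ of length $m$. One can find in polynomial time $O(\sqrt m\log m)$ geodesics of $J$ with the following property. Any $x,y\in O$ are joined by a walk of length at most $\dd_J(x,y)+O(\sqrt m\log m)$ that consists of $O(\log m)$ subpaths of these geodesics and $O(\sqrt m)$ further edges.
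\end{lemma}

\begin{proof}
Let $g=\lceil\sqrt m\rceil$, and place portals $x_0,\dots,x_k$ at spacing $g$ around $O$, where $k\le\sqrt m$. It suffices to treat the case that $x$ is a portal. For $x_0$, take a geodesic to every portal and finish each walk along $O$.

For $j\ge1$, let $2^i$ be the largest power of two dividing $j$, and let $x'=x_{j-2^i}$ be the {\em parent} of $x=x_j$. The function $\delta(z)=\dd_J(x,z)-\dd_J(x',z)$ has values in $[-2^ig,2^ig]$. For each multiple $\tau$ of $g$ in this range, let $y_1,y_2$ be the first and last vertices with $\delta\le\tau$ in a traversal of $O$ from $x'$, if they exist. Take geodesics from $x$ to $y_1$ and to $y_2$. By the triangle inequality, $\delta\le\tau$ on both. Summing $O(2^i)$ over all $j$ gives $O(k\log k)$ geodesics.

Let $y\in O$, and let $W$ be the walk already built from $x'$ to $y$. Take the least $\tau\ge\delta(y)$. The vertices $x',y_1,y,y_2$ appear on $O$ in this order, possibly with coincidences. So $W$ meets one of the two geodesics for $\tau$, at a vertex $z$. Follow that geodesic from $x$ to $z$, and then follow $W$. The length of the new walk is at most
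\[\delta(z)+|W|\ \le\ \dd_J(x,y)+\big(|W|-\dd_J(x',y)\big)+g .\]
Each portal has $O(\log m)$ ancestors, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\Sigma$ be a union of $p=O(\log D)$ root paths and $F$ a forest in $Q$. One can find in polynomial time a forest $F'$ such that, for some $\eta=O(\sqrt D\log^4D)$,
\[c_{F'}(x,y)\le c_F(x,y)+\eta\ \text{ for all }x,y,\qquad
c_{F'}(x,y)\le\dd(x,y)+\eta\ \text{ for }x,y\in\Sigma .\]
\end{lemma}

\begin{proof}
We may assume that the tree $\Sigma$ has an edge. Cut $Q$ open along it, doubling its edges and splitting its vertices. The resulting plane graph $J$ has a new face bounded by a cycle $O$ of length $m\le2pD$ (two parallel edges if $m=2$). View $F\setminus V(\Sigma)$ as a forest in $J$, and insert all geodesics of Lemma~\ref{lem:face}. By \eqref{eq:ins}, there is $\eta_0=O(\sqrt m\log^2m)$ such that all costs in $J$ increase by at most $\eta_0$, and each pair on $O$ ends with cost at most $\dd_J+\eta_0$.

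Project this forest to $Q$, which does not increase costs, and insert the $p$ root paths. Call the result $F'$. Its edges incident with $V(\Sigma)$ are edges of the tree $\Sigma$, and its other edges come from a forest in $J\setminus O$. So $F'$ is a forest.

Consider any path of $Q$. Scan it, and on meeting $\Sigma$, skip to its last vertex on a root path containing the current vertex. This divides it into at most $p$ skipped parts and at most $p+1$ parts with no inner vertex in $\Sigma$. The ends of a skipped part satisfy $c_{F'}\le\dd+4p$ by \eqref{eq:ins}. Every other part lifts to $J$. Hence the value of $c_{F'}$ at its ends exceeds its $F$-cost by at most $\eta_0+4p+4$, and exceeds its length by at most $\eta_0+4p$ if both ends are in $\Sigma$. Apply this to a cheapest path and to a geodesic, respectively. Both bounds hold with $\eta=O(p(\eta_0+p))$.
\end{proof}

\subsection{The recursion}

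\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $S$ from Lemma~\ref{lem:hubs} and then $X$ from Lemma~\ref{lem:cells}. Let $h=O(\log D)$ satisfy $|X|<2^h$. Let $\eta$ be the bound of Lemma~\ref{lem:sep} for $p\le3h$. Choose $\kappa=O(\sqrt D\log^4D)$ that is at least $3\eta+2$ and exceeds the error of Lemma~\ref{lem:two} by at least 4. We prove the following by induction on $k\le h$.

\smallskip
{\em Let $\Sigma$ be a union of at most $3(h-k)$ root paths, and $C$ a component of $Q\setminus\Sigma$ with $|C\cap X|<2^k$. There is a forest $F_C$ in $Q[C]$ such that every $x\in C$ has a walk, ending at $t$ or outside $C$, whose $t$-excess is at most
\begin{itemize}
\item[\rm(i)] $(k+1)\kappa$, for each $t\notin C$ with $\{x,t\}\cap S\ne\emptyset$;
\item[\rm(ii)] $(k+1)^2\kappa$, for each $t\in S$.
\end{itemize}}
\noindent Such a walk may always be stopped at its first vertex outside $C$, which lies in $\Sigma$.

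Let $k=0$. Then $C$ avoids $S$, so $t\in S$ in both cases. Take $a,b$ from Lemma~\ref{lem:cells}, and let $F_C$ be the restriction to $C$ of the forest of Lemma~\ref{lem:two}. Say that $\dd(x,t)=\dd(x,a)+\alpha_t$. Follow a cheapest path from $x$ to $a$, with respect to that forest, up to the vertex $z$ preceding its first exit from $C$. Since $\dd(z,t)\le\dd(z,a)+\alpha_t$, the $t$-excess of this part is at most its $a$-excess. The exit step adds at most 4.

Let $k\ge1$. Add to $\Sigma$ a bag halving $C\cap X$, and call the result $\Sigma'$. The induction hypothesis applies to the components of $Q[C]\setminus\Sigma'$, which we call {\em children}. The union of their forests is a forest. Apply Lemma~\ref{lem:sep} to it and to $\Sigma'$, and let $F_C$ be the restriction of the resulting $F'$ to $C$. We estimate excess with respect to $F'$; passing to $F_C$ adds at most 2, on the exit edge.

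If $x\in\Sigma'$, put $y=x$. Otherwise the child containing $x$ provides a walk to a vertex $y\in\Sigma'\cup\{t\}$. By Lemma~\ref{lem:sep}, we reach $y$ with excess at most $k\kappa+\eta$ in case (i), and $k^2\kappa+\eta$ in case (ii). We are done unless $y\in C\cap\Sigma'$ and $y\neq t$.

If $t$ belongs to no child, which always holds in case (i), follow a $(y,t)$-geodesic until it reaches $t$ or leaves $C$. The vertex reached is in $\Sigma'$, so Lemma~\ref{lem:sep} takes us there with further excess at most $\eta$. Otherwise $t\in S$ lies in a child. Apply (i) in that child, with start $t$ and target $y$. It gives $y'\in\Sigma'$ with
\[c_{F'}(t,y')\le\dd(t,y)-\dd(y',y)+k\kappa+\eta .\]
As $c_{F'}(y,y')\le\dd(y,y')+\eta$, we get $c_{F'}(y,t)\le\dd(y,t)+k\kappa+2\eta$. The total excess is thus at most $k\kappa+2\eta+2$ in case (i), and $(k^2+k)\kappa+3\eta+2$ in case (ii). This completes the induction.

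Take $k=h$, $\Sigma=\emptyset$, and $C=V(Q)$, and extend $F_C$ to a spanning tree $F$. Then $c_F(x,s)\le\dd(x,s)+(h+1)^2\kappa$ for all $x\in V(Q)$ and $s\in S$. By Lemma~\ref{lem:hubs}, all costs are at most $D+2(h+1)^2\kappa$. The sets $C$ on each level of the recursion are disjoint, so the construction takes polynomial time.
\end{proof}

\section{{\sf NP}-hardness proof}\label{sec:hard}

We use two gadgets of Golovach, Requil\'e, and Thilikos~\cite[Section 6]{GRT}. Each has polynomial size, fills a face with triangles, and adds no edge between old vertices.
\begin{itemize}
\item A {\em web} fills a face bounded by a cycle of length $r$ with concentric cycles. Its vertices are within distance $r$ of the boundary, and no path through it is shorter than the distance between its ends along the boundary.
\item A {\em mast} of height $h$ fills a triangular face, one corner of which is its {\em root}. Its vertices are within distance $h$ of the root. One of them, the {\em pole}, is at distance $h$ from the root and more than $h$ from the other two corners.
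\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from {\sc 3-Satisfiability}. Let $\phi$ have $\nu$ variables and clauses in total, and let $m$ be a positive integer. Put $L=m+2$, $k=3m\nu+2$, and $W=(k-1)L$. We construct a plane graph $\Gamma$ as follows.
\begin{itemize}
\item[i)] Take the $k\times k$ grid and replace each edge by a path of length $L$.
\item[ii)] For each variable, reserve $m$ pairs of consecutive rows, and label the rows of each pair by its two literals. For each clause, reserve $m$ triples of consecutive columns, and label the columns of each triple by its three literals. The four border lines stay unlabelled.
\item[iii)] Join a new vertex $a$ to the left end of every row, and a new vertex $b$ to the bottom end of every column, by paths of length $W$.
\item[iv)] For each pair, join a new {\em row terminal} to the right ends of its rows. For each triple, join a new {\em column terminal} to the top ends of its columns. These paths have length $2L$.
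\item[v)] Let $z$ be the crossing of a row and a column with complementary labels, with neighbours $z_\leftarrow,z_\uparrow,z_\rightarrow,z_\downarrow$. Replace $z$ by vertices $z',z''$, edges $z'z_\uparrow$ and $z''z_\rightarrow$, and the cycle $z_\leftarrow z'z''z_\downarrow$, which bounds a {\em conflict face}.
\end{itemize}
The {\em horizontal} diagonal $z_\leftarrow z''$ lets the row pass a conflict face with its original length; without it, one more step is needed. The {\em vertical} diagonal $z_\downarrow z'$ does the same for the column.

The graph $\Gamma$ is 2-connected, and its diameter and face-degree are $O(W)$. Fill all faces other than the conflict faces with webs. The diameter remains $O(W)$; fix an integer $N=\Theta(W)$ exceeding both this diameter and $W+2L$. In distinct triangles of the webs, attach masts of height $N-W$ rooted at $a$ and $b$, and of height $N-W-2L$ rooted at the terminals. Call the result $G$, and let $d=2N$.

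The faces of $G$ are triangles, apart from the conflict faces, which are bounded by disjoint induced 4-cycles. So two faces share at most a vertex or an edge, and $G$ is 3-connected. A completion can only add one diagonal to each conflict face. In any completion, distances between vertices of $\Gamma$ are realized in $\Gamma$ with the chosen diagonals. Also, the distance between two poles is the distance between their roots plus the two heights.

\head{If $\phi$ is satisfiable, then $\opt(G)\le d$.}
Add horizontal diagonals on the rows with true labels, and vertical diagonals elsewhere. Then all rows and columns with true labels have their original lengths, as do the border lines, and each terminal is attached to a line with a true label. Using these lines, we see that
\begin{itemize}
\item $a$ and $b$ are at distance at most $2W$,
\item each of $a,b$ is within distance $2W+2L$ of every terminal, and
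\item any two terminals are at distance at most $2W+4L$.
\end{itemize}
Adding the heights, any two vertices of masts are at distance at most $2N$. The choice of $N$ gives the same bound for all other pairs.

\head{If $\phi$ is not satisfiable, then $\opt(G)\ge d+m/5$.}
Suppose that some completion has smaller diameter. Then each row terminal $x$ is joined to $a$ by a path $P$ of length less than $2W+2L+m/5$, using only $\Gamma$ and the diagonals.

Define a real function $f$ on the graph built in steps i)--iv). Let $f(a)=0$. Let $f$ grow by 1 per edge along the paths from $a$, along the rows, and along the paths to the row terminals, and let it be constant along each column. Put $f(b)=3W/2$, give each column terminal the value of its middle column, and interpolate linearly on the remaining paths. In step v), put $f(z')=f(z'')=f(z)$. Then $f$ changes by at most 1 along each edge and each diagonal, and $f(x)=2W+2L$.

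The {\em loss} of a step of $P$ is 1 minus the increase of $f$. Losses are non-negative and sum to less than $m/5$. Moving vertically between two rows loses at least $L-1>m$. So does traversing a path at $b$ or at a column terminal, or leaving a row terminal. Hence $P$ follows one of the two rows of $x$. It loses 1 at every conflict face without the horizontal diagonal, so this row has fewer than $m/5$ such faces. Call it {\em chosen}. Symmetrically, each triple has a chosen column with fewer than $m/5$ conflict faces lacking the vertical diagonal.

For each variable, make true a literal that labels at least $m/2$ chosen rows. Some clause is false, and one of its literals labels at least $m/3$ chosen columns. So there are $p\ge m/2$ chosen rows and $q\ge m/3$ chosen columns whose $pq$ crossings are all conflict faces. Each of these lacks a diagonal, so $pq<(p+q)m/5$. This contradicts $1/p+1/q\le5/m$.

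\smallskip
We may assume that $\varepsilon<1/2$ and that $1/\varepsilon$ is an integer. Take $m=\nu^{1/\varepsilon}$. Then $G$ has polynomial size and $d=O(m^2\nu)=O(m^{2+\varepsilon})$. So $d^{1/2-\varepsilon}<m/5$ for all large $\nu$.
\end{proof}

\begin{proof}[Proof of the last statement of Theorem~\ref{thm:minmax}]
Fix an unsatisfiable formula and let $m$ grow, so that $d=\Theta(m^2)$. For $\rho_G$, both diagonals of every conflict face are available. The estimates of the satisfiable case therefore give $\rho(G)\le d+1$, where the additional 1 allows for turning at a conflict face. On the other hand, $2\rho(G)\ge\opt(G)\ge d+m/5$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:hard} and~\ref{thm:approx} determine the exponent of the best additive error achievable in polynomial time, unless ${\sf P}={\sf NP}$. We have not optimized the logarithmic factor, and we do not know whether $\opt(G)\le\rho(G)+O(\sqrt{\rho(G)})$ always holds.

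The graphs of Theorem~\ref{thm:hard} admit at most one new edge per face. So the same gap holds for the variant of~\cite{GRT} with budget 1 per face, whose exact version was shown there to be hard for face-degree 5. Our upper bound may add many edges to a face and says nothing about the budgeted variants.

The algorithms of Theorem~\ref{thm:approx} do not use the graph minor theorem. The function $f$ in Corollary~\ref{cor} comes only from the exact algorithm used when the optimum is at most $\varepsilon^{-2}\log^{O(1)}(1/\varepsilon)$. Any explicit bound for that algorithm carries over to $f$.

\end{document}
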